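\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tri}{\mathrm{tri}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{The Diffusion Process on Directed Graphs and Hypergraphs\\ is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

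\begin{document}
\maketitle

\begin{abstract}
Spectral analysis of directed graphs and hypergraphs rests on a non-linear diffusion process, which takes the place of the heat equation. The process is known to exist, and one of its equilibria can be found in polynomial time. We determine the complexity of computing the process itself. Although it is the gradient flow of a convex function, preserves order and never expands distances, it can evaluate quantified Boolean formulas. This has consequences for both of its applications, already on unweighted directed graphs.

1. In semi-supervised learning with labels in $\{-1,0,1\}$, it is $\PSPACE$-complete to compute the prediction to which the diffusion converges from the zero vector.

2. In spectral partitioning, it is $\PSPACE$-hard to approximate the eigenvalue at which the diffusion settles, even within a factor $n^{1-\zeta}$ for any fixed $\zeta>0$.

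The process is also $\PSPACE$-complete on unweighted undirected $3$-uniform hypergraphs, where it can pass through exponentially many phases. The matching upper bound holds for all weighted directed hypergraphs and all times, including infinity.
\end{abstract}

\section{Introduction}

On an undirected graph, the heat equation is solved by a matrix exponential. The first $q$ bits of its solution, and of its limit, can be computed in time polynomial in $q$ and the size of the graph.

For undirected hypergraphs~\cite{Lou15,CLTZ18} and directed graphs~\cite{Yos16}, Cheeger inequalities are obtained from a non-linear substitute for the heat equation. Chan, Tang, Wu and Zhang~\cite{CTWZ17} unified these processes on directed hypergraphs with stationary vertices. They showed how to obtain the derivatives of the trajectory from densest subset problems, and how to solve the process in closed form until the order of the vertices changes. This leaves the question of whether the whole trajectory, or its limit, can be computed efficiently.

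\head{Directed Hypergraphs.}
In a directed hypergraph $H=(V,E,w)$ with $n$ vertices, a hyperedge $e$ has a non-empty tail $\mathsf T_e$, a non-empty head $\mathsf H_e$ and a weight $w_e>0$. Directed graphs have $|\mathsf T_e|=|\mathsf H_e|=1$, and undirected hypergraphs have $\mathsf T_e=\mathsf H_e$. Writing $[y]^+:=\max\{y,0\}$, the energy of a density vector $f\in\R^V$ is
$$\Q(f):=\frac12\sum_{e\in E}w_e\big([\Delta_e(f)]^+\big)^2,\qquad \Delta_e(f):=\max_{u\in \mathsf T_e}f_u-\min_{v\in \mathsf H_e}f_v .$$
We call $H$ \emph{unweighted} if every $w_e$ is $1$.

\head{Diffusion Process.}
A set $T\subseteq V$ of \emph{stationary} vertices has fixed densities, called labels. Each vertex $u\in N:=V\setminus T$ has a weight $\omega_u>0$. The diffusion $f(t)$ is the gradient flow of $\Q$ in the norm $\|f\|_\omega^2:=\sum_{u\in N}\omega_uf_u^2$. It is used in two ways in~\cite{CTWZ17}.

In \emph{semi-supervised learning}, $\omega\equiv1$ and the limit $f(\infty)$ is the prediction. It minimizes $\Q$, but the minimizer need not be unique, and the diffusion selects one.

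In \emph{spectral partitioning}, $T=\emptyset$ and $\omega_u$ is the total weight of the hyperedges containing $u$. The discrepancy ratio $\D(f):=2\Q(f)/\|f\|_\omega^2$ is non-increasing along the trajectory, and a small value yields a sparse cut. We write
$$\lambda(f(0)):=\lim_{t\to\infty}\D(f(t)).$$

\subsection{Our Contributions and Techniques}

\noindent\textbf{(1) Semi-Supervised Learning.}
Our main theorem concerns a problem whose input is only a graph with labels.

\begin{theorem}[Limit of the Diffusion (Section~\ref{sec:ssl})]\label{th:ssl}
Suppose we are given an unweighted directed graph, labels in $\{-1,0,1\}$ on its stationary vertices, and a non-stationary vertex $z$. Let $\omega\equiv1$ and $f_N(0)=0$. It is $\PSPACE$-complete to distinguish
$$f_z(\infty)\ge2^{-n}\qquad\text{from}\qquad f_z(\infty)=0 .$$
The same holds with $f_z(1)$ in place of $f_z(\infty)$.
\end{theorem}

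Some minimizer of $\Q$ can be found in polynomial time~\cite{FSY21}. By Theorem~\ref{th:ssl}, the one selected by the diffusion has no description that can be solved to high precision in polynomial time, unless $\mathsf P=\PSPACE$. For instance, it cannot be obtained from a tractable tie-breaking convex program.

\head{(2) Spectral Partitioning.}
The second application gives hardness with a polynomially large gap. Let $\chi_u$ be the indicator vector of $u$.

\begin{theorem}[Limiting Eigenvalue (Section~\ref{sec:spectral})]\label{th:spectral}
Fix $\zeta\in(0,1)$. Suppose we are given a strongly connected unweighted directed graph, with no stationary vertices and with degrees as vertex weights, and two vertices $u,v$ of equal degree. It is $\PSPACE$-hard to distinguish
$$\lambda(\chi_u-\chi_v)\le 1/n\qquad\text{from}\qquad\lambda(\chi_u-\chi_v)\ge n^{-\zeta}.$$
\end{theorem}

In both cases the graph in our reduction has a known set of expansion at most $1/n$. The hard question is whether the diffusion ever detects it.

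\head{(3) Undirected Hypergraphs.}
Directions can be replaced by hyperedges of size three.

\begin{theorem}[Undirected Hypergraphs (Section~\ref{sec:undirected})]\label{th:undirected}
Suppose we are given an unweighted undirected $3$-uniform hypergraph, with no stationary vertices and with degrees as vertex weights. We are also given a rational $f(0)\in[-1,1]^V$, a rational time $t$, vertices $u,v$, and an integer $q$ in unary. It is $\PSPACE$-complete to distinguish $f_u(t)-f_v(t)\ge2^{-q}$ from $f_u(t)-f_v(t)\le-2^{-q}$.

Moreover, there are arbitrarily large such hypergraphs of bounded degree on which, for a suitable $f(0)$, two vertices exchange their order $2^{\Omega(n)}$ times.
\end{theorem}

Thus following the trajectory from one change of order to the next takes exponential time, unconditionally.

\head{(4) The Upper Bound.}
One algorithm gives membership in $\PSPACE$ and also shows that low precision is easy.

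\begin{theorem}[Computing the Diffusion (Section~\ref{sec:upper})]\label{th:upper}
Let $H$ be a directed hypergraph with rational edge and vertex weights in $[1/B,B]$, where $B\ge\max\{n,|E|\}$, and let $f(0)\in[-1,1]^V$ be rational. For $t$ rational or infinite, $f(t)$ can be computed with error $\eta$ in each coordinate in time polynomial in the input length, $B$ and $1/\eta$. The space used is polynomial in the input length and $\log(1/\eta)$.
\end{theorem}

\head{Remarks.}
Theorem~\ref{th:upper} shows that the gap in Theorem~\ref{th:ssl} cannot be made inverse polynomial, unless $\mathsf P=\PSPACE$. For the problem in Theorem~\ref{th:spectral} we prove hardness only, and its instances rely on an exact symmetry. Our results concern the diffusion, and give no new bound on the approximability of expansion itself.

\head{Proof Intuition.}
A convex gradient flow has no periodic orbits and cannot amplify a difference, so the usual simulation of a machine by iterating a circuit is unavailable. We use a feed-forward network in which every level is exponentially smaller than the one before. Then an arc from a large vertex to a small one integrates the positive part of the large density, and the reaction on the large vertex is negligible.

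Folding a ramp repeatedly gives a clock with exponentially many ticks. The clock drives one accumulator per quantifier, and an accumulator is erased by repeating its computation with the opposite sign. All of this happens in an exponentially short time.

Two difficulties remain. First, the network needs precise initial values at many scales, while the input has no numbers. We produce them from short pulses, whose sizes are numbers of paths. Second, the answer must survive the rest of the diffusion, which is far larger. We store it in a vertex with a single in-coming arc, and a \emph{shutter} keeps that arc inactive for all later times.

\subsection{Related Work}

\noindent\emph{Algorithms for the Diffusion.}
Ikeda, Miyauchi, Takai and Yoshida~\cite{IMTY22} used the diffusion to find Cheeger cuts, and simulated it up to time $t$ in time polynomial in $t$ and $1/\eta$. The finite-time part of Theorem~\ref{th:upper} is a standard estimate of the same kind. They remark that the process cannot be solved exactly in polynomial time, but we know of no earlier lower bound. Ameranis et al.~\cite{ACD23} avoid the continuous process by studying a discrete one. Equilibria and resolvents are computed in~\cite{FSY21,Yos26}, and the learning problem goes back to~\cite{HSJR13,ZHTC17}.

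\noindent\emph{Complexity of Differential Equations.}
The closest work is Kawamura's theorem~\cite{Kaw10} that a Lipschitz differential equation can have a $\PSPACE$-complete solution; see~\cite{Bou26} for a recent result on polynomial vector fields. In those results the vector field is designed for the purpose, whereas here it is the Laplacian of an unweighted graph. We borrow Kawamura's idea of a feed-forward table whose rows are erased by recomputation, which recalls reversible simulation~\cite{Ben89}. The folding in our clock is the familiar sawtooth construction~\cite{Tel16}.

\noindent\emph{Trajectories in Convex Optimization.}
Predicting the simplex method~\cite{FS15} and online gradient descent~\cite{CRW19} is $\PSPACE$-hard, and the Lasso path can have exponentially many pieces~\cite{MY12}. The first two are discrete processes, steered by a pivot rule or by a changing objective.

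\head{Paper Organization.}
Section~\ref{sec:prelim} recalls the process and Section~\ref{sec:upper} gives the upper bound. Section~\ref{sec:network} builds an idealized network, which Section~\ref{sec:sim} simulates in a directed graph. The two applications are in Sections~\ref{sec:ssl} and~\ref{sec:spectral}, and undirected hypergraphs are in Section~\ref{sec:undirected}.

\section{Diffusion Process on Directed Hypergraphs}\label{sec:prelim}

\begin{definition}[Diffusion~\cite{CTWZ17}]
A diffusion is a locally Lipschitz function $f:[0,\infty)\to\R^V$, constant on $T$, that satisfies the following for almost every $t$. Each hyperedge with $\Delta_e(f)>0$ moves measure at total rate $w_e\Delta_e(f)$ from the densest vertices of $\mathsf T_e$ to the least dense vertices of $\mathsf H_e$. For each $u\in N$, the net inflow at $u$ equals $\omega_uf_u'$.
\end{definition}

Equivalently, $(\omega_uf'_u)_{u\in N}\in-\partial\Q(f)$. Since $\Q$ is convex, there is exactly one diffusion from each initial vector~\cite{Bre73}. The division of flow among tied vertices can be chosen measurably in $t$.

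\head{Directed Graphs.}
In an unweighted directed graph the rules read
\begin{equation}\label{eq:digraph}
\omega_vf_v'=\sum_{u\to v}[f_u-f_v]^+-\sum_{v\to u}[f_v-f_u]^+ .
\end{equation}
An \emph{edge} is a pair of opposite arcs. It contributes $f_u-f_v$ to the right side, and $2$ to the degree of each end.

The right side of~\eqref{eq:digraph} is Lipschitz, and it is non-decreasing in $f_u$ for $u\ne v$. This remains true after adding a term $-\kappa_v(t)f_v$ with $\kappa_v$ bounded and measurable. So solutions are unique, and the standard \emph{comparison principle} holds: adding non-positive terms to some of the equations can only lower the solution.

\head{Decay Rate.}
When $T=\emptyset$, it is shown in~\cite[Sections 4 and 5]{CTWZ17} that $\frac{d}{dt}\|f\|_\omega^2=-4\Q(f)$ and that $\D(f(t))$ is non-increasing. Hence
\begin{equation}\label{eq:rate}
\lambda(f(0))=-\lim_{t\to\infty}\frac1t\log\|f(t)\|_\omega .
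\end{equation}
Their formula for $\frac{d}{dt}\D(f)$ also shows that on a directed graph, where the diffusion operator is continuous, this number is an eigenvalue of the operator.

\section{Computing the Diffusion in Polynomial Space}\label{sec:upper}

To handle $t=\infty$ we need a rate of convergence. All vectors in this section agree with the labels on $T$. Clipping to $[-1,1]$ does not increase $\Q$, so $\Q$ has a minimizer $f^*\in[-1,1]^V$. Let $\Q^*:=\Q(f^*)$. The next lemma is an error bound in the manner of Hoffman~\cite{Hof52}.

\begin{lemma}[Distance to a Minimizer]\label{lem:error}
For every $f$ there is a minimizer $g$ with $\|f-g\|_\infty\le n\sigma$, where $\sigma:=\sqrt{2B(\Q(f)-\Q^*)}$.
\end{lemma}

\begin{proof}
Let $y(f):=([\Delta_e(f)]^+)_{e\in E}$ and $y^*:=y(f^*)$. The set of vectors that dominate some $y(f)$ is convex, and $y^*$ minimizes $\sum_ew_ey_e^2$ on it. Hence
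$$\sum_ew_e(y_e(f)-y^*_e)^2\le2(\Q(f)-\Q^*),$$
and so $y_e(f)\le y^*_e+\sigma$ for all $e$.

For $u\in\mathsf T_e$ and $v\in\mathsf H_e$, draw an arc $u\to v$ of length $y^*_e$. Let $d(u,v)$ be the resulting distance. Then $f^*_u-f^*_v\le d(u,v)$ and $f_u-f_v\le d(u,v)+n\sigma$. Put
$$g_u:=\min_v\big(f_v+n\sigma\one{v\in N}+d(u,v)\big).$$
The two inequalities give $|g_u-f_u|\le n\sigma$ for all $u$, and $g_u=f_u$ for $u\in T$. The triangle inequality gives $y(g)\le y^*$, so $g$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
For every minimizer $g$, convexity gives $\frac{d}{dt}\|f-g\|_\omega^2\le-2(\Q(f)-\Q^*)$. Let $r(t)$ be the $\omega$-distance from $f(t)$ to the set of minimizers. By Lemma~\ref{lem:error}, $(r^2)'\le-B^{-5}r^2$ almost everywhere, and $r(0)\le2B$. Also $\|f(s)-f(t)\|_\omega\le2r(t)$ for $s\ge t$, since the distance to each minimizer is non-increasing. So $f(\infty)$ exists, and at the cost of an error $\eta/2$ we may assume $t\le\poly(B)\log(2/\eta)$.

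Take Euler steps of length $h\le B^{-3}$. At the iterate $x_i$, choose one extremal pair in each hyperedge to obtain $\xi_i\in\partial\Q(x_i)$. Subtract $h\xi_{i,u}/\omega_u$ from each coordinate $u\in N$, and round towards zero with error at most $h^2$. Before rounding, each new coordinate is a convex combination of old ones. So the iterates stay in $[-1,1]^V$, as does $f$.

Let $x(t)$ interpolate the iterates linearly, and let $\xi(t)\in\partial\Q(f(t))$ drive the diffusion. Monotonicity of $\partial\Q$ gives $\langle\xi(t)-\xi_i,f(t)-x_i\rangle\ge0$. During step $i$ we have $\|x(t)-x_i\|_\infty\le\poly(B)h$, and rounding changes $x'$ by at most $h$. Therefore
$$\frac{d}{dt}\|f-x\|_\omega^2\le\poly(B)\,h .$$
It suffices to take $1/h=\poly(B,1/\eta)$. Only the current iterate and a step counter are stored.
\end{proof}

\section{Threshold Networks}\label{sec:network}

We reduce from deciding the truth of
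$$\Phi=\forall\x_1\exists\x_2\cdots\forall\x_{r-1}\exists\x_r\ \psi,$$
where $\psi$ is a $3$-CNF formula. This problem is $\PSPACE$-complete~\cite{SM73}. From now on, ``polynomial'' refers to the length of $\Phi$.

\begin{definition}[Threshold Network]
A threshold network on $[0,K]$, with $K$ an integer, has \emph{units} arranged in levels $0,\dots,J$. A unit $v$ has an integer $c_v$ and a list of \emph{terms}. A term $\alpha$ consists of a sign $\sigma_\alpha\in\{\pm1\}$ and a unit $u_\alpha$ one level below $v$, which it \emph{reads}. The \emph{signal} of $v$ is
$$y_v(\tau):=c_v+\sum_{\alpha\text{ of }v}\sigma_\alpha\int_0^\tau\one{y_{u_\alpha}(s)>0}\,ds .$$
The network is \emph{regular} if every signal takes integer values at integers, and on each interval $[i,i+1]$ is affine and not identically zero.
\end{definition}

The main result of this section is as follows.

\begin{lemma}[Networks Evaluate Formulas]\label{lem:qbf}
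From $\Phi$ one can construct in polynomial time a regular threshold network, with $K\ge16$ a power of two, and a unit $\out$ at level $J$ with $c_\out=-1$, such that:
\begin{enumerate}
\item If $\Phi$ is false, then $y_\out=-1$ on $[0,K]$.
\item If $\Phi$ is true, then $y_\out\ge1$ on $[K/16,K]$.
\end{enumerate}
Every other unit is read by some term.
\end{lemma}

\begin{proof}
It suffices to give an acyclic network. We then copy each unit to every level at which its inputs exist, and discard the units on which the output does not depend.

Call a function \emph{available} if it is an integer plus a signed sum of integrals $\int_0^\tau\one{y>0}$ of signals already built. Any available function can be made a unit. We start with the constant signal $1$, which makes $\tau-c$ available for every integer $c$. Let $P_j:=16\cdot4^{r-j}$ and $K:=16P_0$.

\medskip\noindent\emph{The Clock.}
For a power of two $P\ge4$ and an integer $c$, let $\tri_{P,c}(\tau):=\mathrm{dist}(\tau,c+P\Z)$. If $P\ge2K$, this function has at most one breakpoint in $(0,K)$, so it is available from a ramp. For smaller $P$, put $c':=c+P/4$. Almost everywhere,
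\begin{equation}\label{eq:double}
\tri_{P,c}'=2\cdot\one{P/4-\tri_{2P,c'}>0}+2\cdot\one{\tri_{2P,c'}-3P/4>0}-1 .
\end{equation}
Indeed, $\tri_{P,c}$ increases exactly when $\mathrm{dist}(\tau,c'+P\Z)<P/4$, and this distance is $\min\{\tri_{2P,c'},P-\tri_{2P,c'}\}$. So each $\tri_{P,c}$ becomes available after adding $O(\log K)$ regular units.

\medskip\noindent\emph{Probing a Function.}
Let $A\ge0$ be available, integer-valued at integers and affine in between. Suppose that within distance $2$ of each point of $c+P\Z$, the function $A$ equals an even constant, which may depend on the point. Add the unit $1-\tri_{P,c}-A$. It is regular, because it has slope $\pm1$ within distance $2$ of those points and is at most $-1$ elsewhere. The function
$$\Pi_{P,c}[A](\tau):=\int_0^\tau\one{1-\tri_{P,c}-A>0}$$
is now available. It has slope $1$ within distance $1$ of each point of $c+P\Z$ at which $A=0$, and slope $0$ elsewhere.

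\medskip\noindent\emph{Variables and Clauses.}
A \emph{$j$-block} is an interval $[iP_j,(i+1)P_j]$ with $i$ an integer. At time $\tau$, give $\x_j$ the value $\lfloor\tau/P_j\rfloor\bmod2$. Then $\x_1,\dots,\x_j$ are constant inside a $j$-block. For $j<r$, a $j$-block consists of four $(j+1)$-blocks, on which $\x_{j+1}=0,1,0,1$.

The function $X_j:=1+\Pi_{2P_j,P_j}[0]-\Pi_{2P_j,0}[0]$ takes values in $[0,2]$. It equals $2\x_j$ at distance at least $1$ from $P_j\Z$. For a clause $C$, let $X_C$ be the sum of $X_j$ over its positive literals and of $2-X_j$ over its negative literals. Put
$$A_r:=\sum_C\big(\Pi_{16,4}[X_C]-\Pi_{16,12}[X_C]\big).$$

\noindent\emph{Quantifiers.}
For $j=r-1,\dots,0$, write $c_i:=(i-\frac12)P_{j+1}$ and put
$$A_j:=\Pi_{P_j,c_1}[A_{j+1}]+\Pi_{P_j,c_2}[A_{j+1}]-\Pi_{P_j,c_3}[A_{j+1}]-\Pi_{P_j,c_4}[A_{j+1}].$$
Define $\psi_r:=\psi$ and $\psi_j(\x_1,\dots,\x_j):=\neg\exists\x_{j+1}\,\psi_{j+1}$. Since $r$ is even, $\psi_0$ is the truth value of $\Phi$.

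We claim that $A_j\ge0$, and that $A_j$ vanishes at the ends of each $j$-block. Moreover, within distance $2$ of the center of the block it is an even constant, which is zero exactly when $\psi_j$ holds.

For $j=r$, each violated clause adds $2$ near position $4$ of the block and removes it near position $12$. For $j<r$, the first two sub-blocks add $2$ for each value of $\x_{j+1}$ that satisfies $\psi_{j+1}$, and the last two sub-blocks remove the same amounts. These changes occur at distance at least $7$ from the center. This proves the claim, and shows that all the probes above are legitimate.

Finally, let $y_\out:=-1+\Pi_{P_0,P_0/2}[A_0]$.
\end{proof}

\head{Parameters.}
For a regular network, let $m$ be the total number of units and terms. Let $M:=\max_v|c_v|+mK+1$, so that $|y_v|\le M-1$. Let $\delta$ be the largest power of two with $\delta(5mK)^J\le1/4$. For the network of Lemma~\ref{lem:qbf}, the numbers $K$, $M$ and $1/\delta$ have polynomially many bits.

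\begin{lemma}[Stability]\label{lem:stable}
Consider a regular network, and let $K'\le K$. Suppose each unit $v$ has a non-empty family of functions on $[0,K']$, called its \emph{replicas}. Suppose each replica $Y$ of $v$ satisfies
$$\Big|Y(\tau)-c_v-\sum_{\alpha\text{ of }v}\sigma_\alpha\int_0^\tau h_{Y,\alpha}\Big|\le\delta$$
for some measurable functions $h_{Y,\alpha}$ with values in $[0,1]$. Suppose also that $h_{Y,\alpha}=1$ whenever all replicas of $u_\alpha$ exceed $\delta$, and $h_{Y,\alpha}=0$ whenever all are below $-\delta$. Then $|Y-y_v|\le1/4$ for every replica $Y$ of every unit $v$.
\end{lemma}

\begin{proof}
We show that the error at level $\ell$ is at most $e_\ell:=\delta(5mK)^\ell$. This is clear for $\ell=0$. For a term at level $\ell$, we have $h_{Y,\alpha}=\one{y_{u_\alpha}>0}$ unless $|y_{u_\alpha}|\le2e_{\ell-1}<1$. By regularity, that happens on a set of measure at most $4Ke_{\ell-1}$. So the error at level $\ell$ is at most $\delta+4mKe_{\ell-1}\le e_\ell$.
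\end{proof}

\section{Simulating a Network in a Directed Graph}\label{sec:sim}

Both applications will attach further vertices to one graph. Their effect on that graph is a leak, so we allow arbitrary leak rates from the start.

\begin{definition}[Leaky Diffusion]
Let $G$ be an unweighted directed graph with labels $\pm1$ on its stationary vertices, and let $\kappa_v(t)$, for $v\in N$, be bounded measurable functions. The leaky diffusion with \emph{leak rates} $\kappa_v$ is the solution of
$$f_v'=\sum_{u\to v}[f_u-f_v]^+-\sum_{v\to u}[f_v-f_u]^+-\kappa_v(t)f_v,\qquad f_N(0)=0 .$$
\end{definition}

\begin{proposition}[Main Reduction]\label{prop:main}
From $\Phi$ one can construct in polynomial time such a graph $G$, a vertex $a\in N$, polynomially bounded integers $\Gamma_0\ge100$ and $\Gamma\ge200\Gamma_0$, and numbers $\eps,S\ge2^{-\poly}$, with the following properties.

Each non-stationary vertex meets fewer than $\Gamma_0$ arcs and has at most one stationary neighbor. Stationary vertices meet only edges, and these lead to non-stationary vertices. For all leak rates with values in $[\Gamma,\Gamma+\Gamma_0]$:
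\begin{enumerate}
\item If $\Phi$ is false, then $f_a(t)\le0$ for all $t\ge0$.
\item If $\Phi$ is true, then $f_a\ge S$ on an interval of length $\eps$ inside $[0,1]$.
\end{enumerate}
\end{proposition}

\head{Proof Strategy.}
The graph has three parts. The \emph{core} runs the network of Lemma~\ref{lem:qbf} in the scaled time $\tau=t/\eps$. The \emph{generators} give the core its initial values. The \emph{shutter} keeps $f_a$ from becoming positive after time $\eps K$.

\subsection{The Core}

Let $\cl(y):=([y+\delta]^+-[y]^+)/\delta$. Define functions $Y_v$, level by level, by
$$Y_v(\tau):=c_v+\sum_{\alpha\text{ of }v}\sigma_\alpha\int_0^\tau\cl(Y_{u_\alpha}).$$
Lemma~\ref{lem:stable} gives $|Y_v-y_v|\le1/4$.

Each core vertex $x$ has a unit, a sign and a \emph{target} function $Z_x$. Its level is that of its unit.
\begin{itemize}
\item For each term $\alpha$, each $i\in\{0,1\}$ and each $s\in\{\pm1\}$, there is a vertex $(\alpha,i,s)$ with unit $u_\alpha$, sign $s$ and target $s(Y_{u_\alpha}+i\delta)$.
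\item The vertex $a$ has unit $\out$, sign $+1$ and target $Y_\out$.
\end{itemize}
Thus $|Z_x|\le M$ and $Z_x(0)\in\delta\Z$.

Let $x$ be a core vertex with unit $v$ and sign $s$, and let $\alpha$ be a term of $v$. Put $i:=1$ if $s\sigma_\alpha=1$, and $i:=0$ otherwise. Add the two arcs
$$(\alpha,i,+1)\to x\qquad\text{and}\qquad x\to(\alpha,1-i,-1).$$
For a vector $F$ indexed by the core, define
$$G_x(F):=\frac1\delta\Big(\sum_{x'\to x}[F_{x'}]^+-\sum_{x\to x'}[-F_{x'}]^+\Big),$$
where both sums run over core vertices $x'$ one level below $x$. The two arcs of $\alpha$ contribute $s\sigma_\alpha\cl(Y_{u_\alpha})$ to $G_x(Z)$. Hence
\begin{equation}\label{eq:target}
Z_x(\tau)=Z_x(0)+\int_0^\tau G_x(Z).
\end{equation}
The function $G_x$ vanishes at $0$, and is $L$-Lipschitz in the maximum norm with $L:=2m/\delta$. Put
$$C:=(2LK)^{J+1},\qquad\rho:=\frac1{100LMC^2},\qquad\|F\|_\tau:=\max_x\max_{0\le s\le\tau}|F_x(s)| .$$
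The next lemma allows the initial values to arrive gradually.

\begin{lemma}[Robustness of the Core]\label{lem:core}
Let $\Psi:[0,K]\to[0,1]$ be non-decreasing and equal to $1$ on $[\rho,K]$. Let $F$ be continuous, and suppose that for all $x$ and all $\tau\le K$,
\begin{equation}\label{eq:robust}
\Big|F_x(\tau)-Z_x(0)\Psi(\tau)-\int_0^\tau G_x(F)\Big|\le\rho\big(\Psi(\tau)+\|F\|_\tau\big).
\end{equation}
If $\Phi$ is false, then $F_a\le0$ on $[0,K]$. If $\Phi$ is true, then $F_a\ge1/2$ on $[K/16,K]$.
\end{lemma}

\begin{proof}
For $\tau\le\rho$, inequality~\eqref{eq:robust} gives $\|F\|_\tau\le(M+\rho)\Psi(\tau)+\rho(L+1)\|F\|_\tau$. So $\|F\|_\tau\le2M\Psi(\tau)$. Since $Z_a(0)=-1$, it follows that
$$F_a(\tau)\le(-1+2\rho LM+3\rho M)\Psi(\tau)\le0\qquad(\tau\le\rho).$$

Next, let $m_\ell$ be the maximum of $|F_x|$ on $[0,K]$ over level $\ell$, with $m_{-1}:=0$. Then $m_\ell\le M+\rho(1+\|F\|_K)+LKm_{\ell-1}$. Hence $\|F\|_K\le C(M+\rho+\rho\|F\|_K)$, which gives $\|F\|_K\le2CM$.

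Finally, let $e_\ell$ be the maximum of $|F_x-Z_x|$ on $[\rho,K]$ over level $\ell$, with $e_{-1}:=0$. Compare~\eqref{eq:robust} with~\eqref{eq:target}, and split the integral at $\rho$:
$$e_\ell\le\rho(1+2CM)+\rho L(2CM+M)+LKe_{\ell-1}\le6\rho LCM+LKe_{\ell-1}.$$
So $e_J\le6\rho LC^2M\le1/4$. Therefore $|F_a-y_\out|\le1/2$ on $[\rho,K]$, and Lemma~\ref{lem:qbf} applies.
\end{proof}

\subsection{Generators and Shutter}

\begin{definition}[Chain]
Let $0\le e\le j-1$. A \emph{chain} of length $j$ and multiplicity $2^e$ ending at a vertex $g$ consists of layers $0,\dots,j$. Layer $0$ is a new stationary vertex with label $\pm1$, and layer $j$ is $\{g\}$. The other layers consist of new non-stationary vertices: $e$ of these layers have two vertices and the rest have one. Consecutive layers are completely joined by edges.
\end{definition}

\head{Parameters.}
Logarithms are to base two. Let $\Gamma_0:=4m+8\lceil\log(M/\delta)\rceil+100$. For a positive integer $k$, let $b+1$ be the power of two in $[2k,4k)$, and put
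$$\eps:=2^{-k},\qquad d:=\lceil\log M\rceil+(J+1)\log(1/\delta)+(J+8)k,\qquad\Gamma:=200(b+2)\Gamma_0^3 .$$
Take the least $k$ such that
\begin{equation}\label{eq:eps}
100\,\eps KM\Gamma(d+2)\le\rho .
\end{equation}
Since $\Gamma$ and $d$ grow only linearly in $k$, this $k$ is polynomial. Note that $d\ge2b$ and $b\ge5$.

\head{Generators.}
For each core vertex $x$ at level $\ell$ with $Z_x(0)\ne0$, add a vertex $g_x$. Add the arc $g_x\to x$ if $Z_x(0)>0$, and the arc $x\to g_x$ otherwise. The integer
$$\nu_x:=|Z_x(0)|\,\delta^{-1}(\eps\delta)^{\ell-J}$$
has at most $\log(M/\delta)+1$ non-zero binary digits. For each power $2^e$ in its binary expansion, add two chains ending at $g_x$:
\begin{itemize}
\item one of length $d$ and multiplicity $2^e$, whose label is the sign of $Z_x(0)$;
\item one of length $d+1$ and multiplicity $2^e\eps^{-2}$, with the opposite label.
\end{itemize}
By the choice of $d$, these multiplicities are at most $2^{d-1}$.

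\head{Shutter.}
Add a vertex $p$, the arc $a\to p$, and two chains ending at $p$. The first has length $b$, multiplicity $1$ and label $+1$. The second has length $b+1$, label $-1$ and multiplicity
$$R:=\frac{4(b+1)}{\eps K}.$$
This is a power of two, and $1\le R\le k2^k\le2^b$.

This completes $G$. It has polynomial size and the stated bounds on degrees. Fix leak rates in $[\Gamma,\Gamma+\Gamma_0]$. Let $f$ be the leaky diffusion on $G$, and let $\hat f$ be the leaky diffusion, with the same rates, after deleting the arc $a\to p$.

\subsection{Estimates from Walks}

Define
$$\varphi_j(t):=\int_0^te^{-\Gamma s}\frac{s^{j-1}}{(j-1)!}\,ds .$$
These functions are non-decreasing. Since $\varphi_{j+1}(t)=\int_0^te^{-\Gamma(t-s)}\varphi_j(s)\,ds$, we have $\varphi_{j+1}\le\varphi_j/\Gamma$. Also $\varphi_j\le\min\{\Gamma^{-j},t^j/j!\}$.

\begin{lemma}[Densities Produced by Chains]\label{lem:walk}
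The following hold for all $t\ge0$.
\begin{enumerate}
\item Let $(g,x)$ be $(g_x,x)$ or $(p,a)$. Then
$$f_g(t)=\sum_{\text{chains ending at }g}(\text{label})\cdot(\text{multiplicity})\cdot I(t)+\beta(t),$$
where $|\beta(t)|\le\max_{s\le t}|f_x(s)|$ and $\beta(t)\le\max_{s\le t}[f_x(s)]^+$. For a chain of length $j$, its function $I$ satisfies
$$e^{-2\Gamma t}\le\frac{I(t)}{t^j/j!}\le e^{2\Gamma t},\qquad\text{and}\qquad0.99\le\frac{I(t)}{\varphi_j(t)}\le1.02\ \text{ if }j\le b+1 .$$
The same holds for $\hat f$, with $\beta=0$ when $g=p$.
\item If $v$ is a core vertex or one of the vertices $g_x$, then $|\hat f_v|\le\varphi_b/(100\Gamma_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a trajectory, each equation can be written as
$$f_v'=-\mu_v(t)f_v+\sum_{u\text{ neighbor of }v}\iota_{uv}(t)f_u .$$
Here $\iota_{uv}=1$ on an edge, and on a single arc $\iota_{uv}\in\{0,1\}$ indicates whether the tail is denser than the head. The coefficient $\mu_v=\kappa_v+\sum_u\iota_{uv}$ lies in $[\Gamma,\Gamma+2\Gamma_0]$.

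Fix $U\subseteq N$ and $v\in U$. Iterating variation of constants writes $f_v(t)$ as a sum over walks $v_0,\dots,v_j=v$ with $v_0\notin U$ and $v_1,\dots,v_j\in U$. With $t_{j+1}:=t$, a walk contributes
$$\int_{0<t_1<\dots<t_j<t}f_{v_0}(t_1)\prod_{i=1}^j\iota_{v_{i-1}v_i}(t_i)\exp\Big(-\int_{t_i}^{t_{i+1}}\mu_{v_i}\Big)\,dt_1\cdots dt_j .$$
The kernel that multiplies $f_{v_0}$ is non-negative and has total mass at most $\varphi_j(t)$. At most $\Gamma_0^j$ walks of length $j$ end at $v$, so the series converges.

If the walk uses only edges, its mass is at least $\int_0^te^{-(\Gamma+2\Gamma_0)s}\frac{s^{j-1}}{(j-1)!}ds$. This is at least $e^{-2\Gamma t}t^j/j!$. By rescaling $s$, it is also at least $(1+2\Gamma_0/\Gamma)^{-j}\varphi_j(t)$, which is at least $0.99\varphi_j(t)$ for $j\le b+1$.

For part 1, let $U$ consist of $g$ and the inner layers of its chains. Take a chain of length $j$ and multiplicity $2^e$. Exactly $2^e$ walks of length $j$ lead from its label to $g$, which gives the lower bounds on $I$.

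A walk of length $j+i$ from this label to $g$ has $j$ steps at which it first enters a layer of the chain. Specifying the positions of these steps shows that there are at most $2^e\binom{j+i}{i}\Gamma_0^i$ such walks. Hence
$$I\le\sum_{i\ge0}\binom{j+i}{i}\Gamma_0^i\,\varphi_{j+i}\le\min\Big\{\frac{t^j}{j!}e^{\Gamma_0t},\ \Big(1-\frac{\Gamma_0}{\Gamma}\Big)^{-j-1}\varphi_j\Big\},$$
which gives the upper bounds. The remaining walks start at $x$ and make up $\beta$. Their total mass is at most $\sum_{j\ge1}(\Gamma_0/\Gamma)^j\le1$.

For part 2, let $U=N$. Once $a\to p$ is deleted, every walk from a label to $v$ has length at least $d\ge2b$. So
$$|\hat f_v|\le\sum_{j\ge2b}\Gamma_0^j\varphi_j\le2\,\Gamma_0^b\Big(\frac{\Gamma_0}{\Gamma}\Big)^b\varphi_b\le\frac{\varphi_b}{100\Gamma_0}.\qedhere$$
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\noindent\textbf{Scaling.}
Let $t_*:=(d+1)\eps^2$, and define
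$$\mathcal P(t):=\int_0^t\frac{s^d}{d!}\Big[1-\frac{s}{t_*}\Big]^+ds .$$
Direct integration gives $\mathcal P(t)\ge\min\{t,t_*\}^{d+1}/(d+2)!$, with equality for $t\ge t_*$. For a core vertex $x$ at level $\ell$, put
$$S_\ell:=\mathcal P(t_*)\,\delta^{-1}(\eps\delta)^{\ell-J},\qquad F_x(\tau):=\frac{\hat f_x(\eps\tau)}{S_\ell},\qquad\Psi(\tau):=\frac{\mathcal P(\eps\tau)}{\mathcal P(t_*)} .$$
By~\eqref{eq:eps}, $\Psi=1$ on $[\rho,K]$. We verify~\eqref{eq:robust}.

\head{Core Arcs and Leaks.}
We have $S_\ell=\eps\delta S_{\ell-1}$. So an arc from a lower vertex $x'$ contributes $[F_{x'}/\delta-\eps F_x]^+$ to $dF_x/d\tau$. This is within $\eps|F_x|$ of the corresponding term of $G_x(F)$, and the same holds for an arc to a lower vertex.

An arc between $x$ and a higher vertex contributes at most $2\eps\|F\|_\tau$ in absolute value. The leak contributes at most $\eps(\Gamma+\Gamma_0)\|F\|_\tau$.

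\head{The Pulse from a Generator.}
Assume $Z_x(0)>0$; the negative case is symmetric. By Lemma~\ref{lem:walk}, for $t\le\eps K$,
$$\hat f_{g_x}(t)=\nu_x\frac{t^d}{d!}\Big(\theta_1(t)-\theta_2(t)\frac{t}{t_*}\Big)+\beta(t),\qquad|\theta_1-1|,\ |\theta_2-1|\le\eta:=4\Gamma\eps K .$$
The inflow at $x$ is $[\hat f_{g_x}-\hat f_x]^+$. Dropping $\beta$ and $\hat f_x$ from this expression changes $dF_x/d\tau$ by at most $2\eps\|F\|_\tau$.

The functions $[\theta_1-\theta_2t/t_*]^+$ and $[1-t/t_*]^+$ differ by at most $3\eta$, and both vanish for $t\ge(1+3\eta)t_*$. By~\eqref{eq:eps}, $(1+3\eta)^{d+1}\le2$. So the remaining inflow, integrated up to time $t$, differs from $\nu_x\mathcal P(t)$ by at most
$$6\eta\,\nu_x\frac{\min\{t,t_*\}^{d+1}}{(d+1)!}\le6\eta(d+2)\,\nu_x\mathcal P(t).$$
Now $\nu_x\mathcal P(\eps\tau)/S_\ell=Z_x(0)\Psi(\tau)$. Adding all the errors bounds the left side of~\eqref{eq:robust} by
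$$6\eta(d+2)M\,\Psi(\tau)+2\eps\Gamma K\,\|F\|_\tau .$$
By~\eqref{eq:eps}, this is at most $\rho(\Psi(\tau)+\|F\|_\tau)$.

Put $S:=S_J/2$, which is at least $2^{-\poly}$. Lemma~\ref{lem:core} now gives
\begin{equation}\label{eq:early}
\hat f_a\le0\text{ on }[0,\eps K]\text{ if $\Phi$ is false},\qquad\hat f_a\ge S\text{ on }[\eps K/16,\eps K]\text{ if $\Phi$ is true}.
\end{equation}

\head{Timing of the Shutter.}
The ratio $b\,\varphi_{b+1}(t)/\varphi_b(t)$ is the mean of $s$ under the density proportional to $e^{-\Gamma s}s^{b-1}$ on $[0,t]$. So it is non-decreasing in $t$, and at most $t$. Also $\varphi_{b+1}(t)/\varphi_b(t)\ge e^{-\Gamma t}t/(b+1)$. With the value of $R$, we obtain
\begin{equation}\label{eq:timing}
R\varphi_{b+1}\le0.6\,\varphi_b\text{ on }[0,\eps K/8],\qquad R\varphi_{b+1}\ge3\varphi_b\text{ on }[\eps K,\infty).
\end{equation}

\head{True Formulas.}
On $[0,\eps K/8]$, Lemma~\ref{lem:walk} and~\eqref{eq:timing} give
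$$\hat f_p\ge(0.99-1.02\cdot0.6)\varphi_b\ge\varphi_b/3\ge\hat f_a .$$
So the arc $a\to p$ carries no flow for $\hat f$, and by uniqueness $f=\hat f$ on this interval. By~\eqref{eq:early}, $f_a\ge S$ on $[\eps K/16,\eps K/8]$. This interval lies in $[0,1]$ and has length at least $\eps$.

\head{False Formulas.}
The arc $a\to p$ only removes measure from $a$. By the comparison principle, $f\le\hat f$ on the core and the generators. Hence $f_a\le0$ on $[0,\eps K]$. Moreover, at all times, $a$ and its neighbors other than $p$ have density at most $\varphi_b/(100\Gamma_0)$.

For $t\ge\eps K$, Lemma~\ref{lem:walk} and~\eqref{eq:timing} give
$$f_p\le(1.02-0.99\cdot3+0.01)\varphi_b\le-\varphi_b .$$
So at such times, $f_a\ge0$ implies $f_a'\le\varphi_b/100-\varphi_b<0$. Therefore $f_a\le0$ for all $t$. This proves Proposition~\ref{prop:main}.\qed

\section{Semi-Supervised Learning}\label{sec:ssl}

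\begin{proof}[Proof of Theorem~\ref{th:ssl}]
Membership in $\PSPACE$ follows from Theorem~\ref{th:upper}. For hardness, take $G$ from Proposition~\ref{prop:main}. Add $\Gamma$ stationary vertices with label $0$, and join each of them by an edge to each non-stationary vertex of $G$. Then add a non-stationary vertex $z$, whose only arc is $a\to z$.

We have $f_z'=[f_a-f_z]^+$, so $f_z$ is non-negative and non-decreasing. The flow from $a$ to $z$ therefore equals $\kappa(t)f_a$ for some measurable $\kappa(t)\in[0,1]$. Thus the restriction of $f$ to $G$ is a leaky diffusion with rates in $[\Gamma,\Gamma+1]$.

If $\Phi$ is false, then $f_a\le0$ at all times, so $f_z\equiv0$. If $\Phi$ is true, then $f_z'\ge S-f_z$ on an interval of length $\eps$ inside $[0,1]$. Hence
$$f_z(\infty)\ge f_z(1)\ge S(1-e^{-\eps})\ge\eps S/2 .$$
Adding polynomially many isolated stationary vertices makes this at least $2^{-n}$.
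\end{proof}

\section{Spectral Partitioning}\label{sec:spectral}

\noindent\textbf{Proof Strategy.}
There are no stationary vertices now. We obtain vertices of density exactly zero from a mirror symmetry. We replace the labels by two slowly decaying vertices, and divide out their decay.

\head{Construction.}
Take $G$ from Proposition~\ref{prop:main}. Let $U$ be its set of non-stationary vertices, and let $E_0$ be the number of edges at its stationary vertices. Put $\omega:=2\Gamma+2+\Gamma_0$.
\begin{enumerate}
\item Merge the vertices labeled $+1$ into a vertex $s$, and those labeled $-1$ into a vertex $\bar s$.
\item Add a clique $\mathcal C$ of edges, with a vertex $z\in\mathcal C$ and the arc $a\to z$. Its size is chosen below.
\item Add $3\omega E_0+1$ \emph{ground} vertices $o_0,o_1,\dots$, joined in a path by edges. Join $z$ and $s$ to $o_0$ by edges, and add the arcs $o_i\to s$ for $i\ge1$.
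\item Join each $v\in U$ to distinct ground vertices by edges, and by at most one single arc, so that its degree is exactly $\omega$. It receives between $\Gamma+1$ and $\Gamma+1+\Gamma_0/2$ such edges.
\item Add a mirror vertex $\bar v$ for each $v\in U\cup\mathcal C$. The mirror map exchanges $s$ and $\bar s$, and fixes the ground vertices. For each arc $u\to v$, add $\bar v\to\bar u$ if it is absent.
\end{enumerate}
The graph is strongly connected, and $s$ and $\bar s$ have the same degree $\omega_s\ge3\omega E_0$. Note that $\omega_s\ge\omega$, and that $\omega_s$ does not depend on $|\mathcal C|$. Choose $|\mathcal C|$ to be the larger of $\omega_s^{\lceil1/\zeta\rceil}$ and the number of vertices outside the two cliques. Then
$$n\le3|\mathcal C|\le\omega(\mathcal C):=\sum_{v\in\mathcal C}\omega_v,\qquad 1/\omega_s\ge n^{-\zeta}.$$
Only one arc leaves $\mathcal C$, so its expansion is at most $1/n$.

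\begin{proof}[Proof of Theorem~\ref{th:spectral}]
Start from $f(0)=\chi_s-\chi_{\bar s}$. The map sending $f$ to $(-f_{\bar v})_{v}$ takes diffusions to diffusions and fixes $f(0)$. By uniqueness, $f_{\bar v}=-f_v$ at all times. In particular, the ground vertices have density $0$. By the comparison principle, $f\ge0$ on $\mathcal C$.

\medskip\noindent\emph{Dividing Out the Decay.}
Let $\ell(t):=f_s(\omega t)$ and $g(t):=f(\omega t)/\ell(t)$. Consider an initial time interval on which $\ell>0$ and $|g_v|\le1$ for all $v\in U$. The single arcs into $s$ carry no flow. The vertex $s$ has one edge to the ground and $E_0$ edges to $U$ and its mirror image. So
$$0\le-\frac{\ell'}{\ell}\le\frac{\omega(2E_0+1)}{\omega_s}\le1 .$$
Equation~\eqref{eq:digraph} is positively homogeneous, and $g_s=1$, $g_{\bar s}=-1$. Hence $g$ is a leaky diffusion on $G$. The leak rate of $v$ is its number of ground edges, plus $\ell'/\ell$, plus a number in $[0,1]$ for each of its single arcs to the ground or to $z$. So all rates lie in $[\Gamma,\Gamma+\Gamma_0]$.

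On this interval $\ell\ge e^{-t}$. The net inflow at $v\in U$ along the arcs of $G$ is at most $2\Gamma_0<\Gamma/2$ in absolute value, so $|g_v|$ cannot exceed $1/2$. Both conditions on the interval therefore persist forever, and Proposition~\ref{prop:main} applies to $g$.

\medskip\noindent\emph{False Formulas.}
Here $f_a\le0$ at all times, so $f$ stays zero on both cliques. Each vertex $v$ of non-zero density has degree at most $\omega_s$ and an edge to the ground. That edge contributes $f_v^2$ to $2\Q(f)$. Hence $\D(f(t))\ge1/\omega_s\ge n^{-\zeta}$ for all $t$.

\medskip\noindent\emph{True Formulas.}
Here $f_a>0$ on some interval, so at some time $f$ is non-zero on $\mathcal C$. Consider the linear diffusion on $\mathcal C$ with $o_0$ held at zero. Its lowest eigenvalue $\lambda_1$ has a positive eigenvector $\xi$. Testing with the constant vector gives $\lambda_1\le1/\omega(\mathcal C)\le1/n$.

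The arc $a\to z$ only adds measure to $\mathcal C$. So $W(t):=\sum_{v\in\mathcal C}\omega_v\xi_vf_v(t)$ satisfies $W'\ge-\lambda_1W$, and it is positive at some time. Thus $\|f(t)\|_\omega\ge ce^{-t/n}$ for some $c>0$ and all large $t$. By~\eqref{eq:rate}, $\lambda(f(0))\le1/n$.
\end{proof}

\section{Undirected Hypergraphs}\label{sec:undirected}

A hyperedge of size three is itself a threshold gate. If one of its vertices is much denser than the other two, its flow goes to whichever of those two is less dense.

\head{Construction.}
Take a regular network whose output unit has a term and whose other units are all read. For each unit $v$, create vertices $v^{+}$ and $v^{-}$. For each unit $v$, sign $s$ and term $\alpha$ of $v$, put $s':=s\sigma_\alpha$. Create a new vertex $\varrho$, called a \emph{reservoir}, and the hyperedge
$$\{u_\alpha^{s'},\ \varrho,\ v^s\}.$$
All degrees lie between $1$ and $m$. Let
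$$\eps:=\frac{\delta}{10m^2K^2M^2},\qquad S_\ell:=\frac{(2M\eps)^\ell}{2mM}.$$
If $v$ is at level $\ell$, the initial densities are
$$f_{v^s}(0):=s\,c_vS_\ell,\qquad f_\varrho(0):=s'C_\varrho,\quad\text{where }C_\varrho:=2M\omega_{v^s}S_{\ell-1}.$$
They lie in $[-1,1]$. Put $F_{v^s}(\tau):=f_{v^s}(\eps\tau)/S_\ell$.

\begin{lemma}[Simulation by Hyperedges]\label{lem:hyper}
For every unit $v$ and sign $s$, we have $|sF_{v^s}-y_v|\le1/4$ on $[0,K]$.
\end{lemma}

\begin{proof}
Let $K'\le K$ be maximal such that, for $\tau\le K'$, all $|F_{v^s}|\le M$ and each reservoir $\varrho$ is within $C_\varrho/4$ of its initial density. We work on $[0,K']$.

Consider a hyperedge $\{u^{s'},\varrho,v^s\}$ with $s'=+1$. The vertex $\varrho$ is its unique densest vertex, and its total flow is at most $2C_\varrho$. So $f_\varrho$ changes by at most $2\eps KC_\varrho$. The total effect of this hyperedge on $F_{u^{s'}}$ is at most $4\eps mMK$.

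The vertex $v^s$ receives flow $h\cdot(f_\varrho-f_{v^s})$ for some $h\in[0,1]$. Here $h=1$ if $f_{v^s}<f_{u^{s'}}$, and $h=0$ if $f_{v^s}>f_{u^{s'}}$. Since $|f_{v^s}|\le2\eps M^2S_{\ell-1}<\delta S_{\ell-1}$, we get $h=1$ when $F_{u^{s'}}>\delta$, and $h=0$ when $F_{u^{s'}}<-\delta$. The contribution to $dF_{v^s}/d\tau$ is
$$\frac{\eps h(f_\varrho-f_{v^s})}{\omega_{v^s}S_\ell}=h\cdot\frac{f_\varrho-f_{v^s}}{C_\varrho},$$
which is within $2\eps K+\eps M$ of $h$.

The case $s'=-1$ follows by negating all densities. In both cases, the hyperedge contributes $ss'h=\sigma_\alpha h$ to the derivative of $sF_{v^s}$, up to the error above.

Take $F_{v^+}$ and $-F_{v^-}$ as the replicas of $v$. The accumulated error of each replica is at most
$$mK(2\eps K+\eps M)+4\eps m^2MK\le\delta .$$
Lemma~\ref{lem:stable} gives the claimed bound on $[0,K']$. So both conditions that define $K'$ hold strictly at $K'$, and hence $K'=K$.
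\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undirected}]
Membership in $\PSPACE$ follows from Theorem~\ref{th:upper}. For hardness, apply Lemma~\ref{lem:hyper} to the network of Lemma~\ref{lem:qbf}. At time $\eps K$, the difference $f_{\out^+}-f_{\out^-}$ is at least $S_J$ if $\Phi$ is true, and at most $-S_J$ if $\Phi$ is false. Here $S_J\ge2^{-\poly}$.

For the second statement, let $K$ be any large power of two, and use only the clock~\eqref{eq:double}, with output $1-\tri_{4,0}$. With one constant unit on each level, this network has $O(\log K)$ levels, each with a bounded number of units and terms. So the hypergraph has bounded degree and $n=O(\log K)$ vertices. The output alternates between $1$ and $-1$ at the even integers. By Lemma~\ref{lem:hyper}, the vertices $\out^+$ and $\out^-$ exchange their order at least $K/2=2^{\Omega(n)}$ times.
\end{proof}

\end{document}
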